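\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=160mm,textheight=232mm,centering]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\ee}{\mathrm e}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
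\newcommand{\Dopt}{D_{\mathrm{opt}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Perfect partitions with prescribed cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose $n$ integers independently and uniformly from $\{1,\ldots,M\}$, where $M=2^{\kappa n}$, and divide them into two parts whose cardinalities differ by $bn$, where $0<b<\sqrt2-1$. The partition is perfect if the two sums differ by at most one. Borgs, Chayes, Mertens and Pittel [Random Structures Algorithms \textbf{24} (2004), 315--380] showed that perfect partitions typically exist below a curve $\kappa_-(b)$ and are typically absent above a higher curve $\kappa_c(b)$, and left the region between the curves open. We prove that the threshold is $\kappa_c(b)$, with a Gaussian window of width $n^{-1/2}$. Above the window we prove their conjecture on the optimal discrepancy, and show that the optimal partition is typically unique and that the smallest discrepancies have Poisson statistics. For any fixed number of parts, we also determine the threshold as the solution of a max--min entropy problem. The proofs compute moments conditionally on rounded values of the integers and on their exact total.
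\end{abstract}
\maketitle

\section{Introduction}

Let the weights $X_1,\ldots,X_n$ be independent and uniform on $[M]=\{1,\ldots,M\}$, and let $s$ be a positive integer with $s\equiv n\pmod2$. A \emph{partition with bias $s$} is a vector $\sigma\in\{-1,1\}^n$ with $\sum_i\sigma_i=s$, and its \emph{discrepancy} is
\[
 D(\sigma)=\Bigl|\sum_{i=1}^n\sigma_iX_i\Bigr|.
\]
Such a partition is \emph{perfect} if $D(\sigma)\leq1$, and \emph{optimal} if $D(\sigma)$ equals the minimum $\Dopt$ over all partitions with bias $s$. Let $Z$ be the number of perfect partitions, and put $\kappa=n^{-1}\log_2M$ and $b=s/n$. One asks for which pairs $(\kappa,b)$ a perfect partition is likely to exist, and how large $\Dopt$ is when there is none.

Without the constraint on the bias, these questions are well understood. Karmarkar, Karp, Lueker and Odlyzko \cite{KKLO} found the order of the median optimal discrepancy for real weights. For integer weights, Mertens \cite{Mer} predicted a transition at $\kappa=1$. Borgs, Chayes and Pittel \cite{BCP} proved this prediction, found a window of width $n^{-1}$, and obtained a Poisson law for the smallest discrepancies above the window.

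The constrained problem was studied by methods of statistical mechanics in \cite{FF,STN}, and rigorously by Borgs, Chayes, Mertens and Pittel \cite{BCMP}. For $b>b_c=\sqrt2-1$, it is typically optimal to put the smallest weights in the larger part. For $0<b<b_c$, the function
\[
 L_b(\alpha,\beta)=b\beta+\int_0^1\log\bigl(2\cosh(\alpha x+\beta)\bigr)\,dx
\]
has a unique minimizer $(\zeta,\eta)$, which defines the two curves
\[
 \kappa_c(b)=\frac{L_b(\zeta,\eta)}{\log2},\qquad
 \kappa_-(b)=-\log_2\Bigl(1-\frac{\tanh(\zeta+\eta)-\tanh\eta}{2\zeta}\Bigr).
\]
It is proved in \cite{BCMP} that, with high probability, perfect partitions exist when $\kappa<\kappa_-(b)$ and do not exist when $\kappa>\kappa_c(b)$. In the latter region, called the hard phase, the same paper gives
\begin{equation}\label{eq:known}
 2^{(\kappa-\kappa_c(b))n-O_p(\sqrt n)}\leq\Dopt\leq2^{(\kappa-\kappa_-(b)+\eps)n}
\end{equation}
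with high probability, for each fixed $\eps>0$. Its authors ask what happens between the two curves and whether the optimal partition is unique in the hard phase \cite[Sections~1 and~9.1]{BCMP}. They expect a window of width at least $n^{-1/2}$ \cite[Remark~2.4]{BCMP}, and they predict that the lower bound in \eqref{eq:known} is the truth.

\begin{conjecture}[Borgs--Chayes--Mertens--Pittel {\cite[Remark~2.2]{BCMP}}]
In the hard phase, $\Dopt=2^{(\kappa-\kappa_c(b))n+O_p(\sqrt n)}$.
\end{conjecture}

We prove the conjecture and answer these questions. Let $\Gamma$ be the Hessian of $L_b$ at $(\zeta,\eta)$, let $v$ be the standard deviation of $\log_2\cosh(\zeta U+\eta)$ for $U$ uniform on $[0,1]$, and let $\Phi$ be the standard normal distribution function. Define the random variable
\begin{equation}\label{eq:Lambda}
 \Lambda=\frac{2}{\pi nM\sqrt{\det\Gamma}}\;
 \inf_{\alpha,\beta\in\R}\;e^{\beta s}\prod_{i=1}^n2\cosh(\alpha X_i/M+\beta).
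\end{equation}
This is a form of the saddle-point expression that counts partitions below $\kappa_-(b)$ in \cite[Remark~2.1]{BCMP}. Put $\chi=1$ if $\sum_iX_i$ is even, and $\chi=2$ otherwise.

\begin{theorem}\label{thm:main}
Let $n\to\infty$ with $b$ in a compact subset of $(0,b_c)$ and $\kappa$ in a compact subset of $(0,\infty)$. Then
\begin{equation}\label{eq:clt}
 \frac{\log_2\Lambda-(\kappa_c(b)-\kappa)n}{v\sqrt n}\longrightarrow N(0,1)
\end{equation}
in distribution, and the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A perfect partition exists with probability $\Phi\bigl((\kappa_c(b)-\kappa)\sqrt n/v\bigr)+o(1)$.
\item If $(\kappa_c(b)-\kappa)\sqrt n\to\infty$, then $Z/(\chi\Lambda)\to1$ in probability.
\item If $(\kappa-\kappa_c(b))\sqrt n\to\infty$, then the points $\Lambda D(\sigma)$, indexed by the partitions with bias $s$, converge in distribution to a Poisson process of rate one on $[0,\infty)$. In particular, the optimal partition is unique with high probability, and $\Dopt=2^{(\kappa-\kappa_c(b))n+O_p(\sqrt n)}$.
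\end{enumerate}
\end{theorem}

The method also applies to partitions into $q\geq3$ parts. Bauke, Mertens and Engel \cite{BME} and Pittel \cite{Pit} studied these without constraints on the cardinalities, and Bovier and Kurkova \cite{BK} proved a Poisson law for real weights and equal cardinalities. Theorem~\ref{thm:parts} treats arbitrary prescribed proportions. It gives the threshold, the exponential rate of the number of perfect partitions below it, and that of the optimal discrepancy above it. There is one entropy inequality for each way of merging the parts into groups. Conditions that compare entropy with dimension in every quotient were used by Ford, Green and Koukoulopoulos \cite{FGK} for equal subset sums, and by Mosheiff, Resch, Ron-Zewi, Silas and Wootters \cite{MRRSW} for random linear codes. To pass from weak to strict inequalities we mix with a strictly feasible point and use concavity, as Hou and Zhao \cite{HZ} and Mao and Song \cite{MS} do for the conditions of \cite{FGK}.

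The moments of $Z$ are dominated by atypical weights; indeed, $\E Z$ is still exponentially large somewhat beyond $\kappa_c(b)$ \cite[Remark~2.5]{BCMP}. We therefore condition on the total weight and on about $(\log n)^2$ leading digits of each weight. This determines $\Lambda$ up to a factor $1+o(1)$, but leaves almost all the digits random. Lemma~\ref{lem:moments} expresses the main terms of the conditional moments through the rounded problem, and the rounded problem is small enough for a local limit theorem.

We write $\log$ for the natural logarithm, $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\|x\|$ for the distance from $x$ to $\Z$. The indicator of $E$ is $\I_E$. An event holds \emph{with high probability} if its probability tends to one, and $O_p(g)$ denotes a random quantity whose ratio to $g$ is bounded in probability. Throughout, $n$ is large and $\kappa$ stays in a compact subset of $(0,\infty)$. Implied constants, and the positive constants denoted by $c$, may depend on the parameters declared fixed but never on $n$.

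\section{Rounded weights and exact sums}\label{sec:rounded}

Put $K=\lceil n^{\log n}\rceil$, $m=\lfloor M/K\rfloor$ and $S=\sum_iX_i$. Thus $K$ exceeds every fixed power of $n$, while $K=e^{o(n)}$. For $i<n$, write $X_i=mY_i+R_i$ with $Y_i\in\Z$ and $R_i\in[m]$. Define $Y_n\in\Z$, $\rho\in[m]$ and $R_n$ by
\begin{equation}\label{eq:split}
 S=m\sum_{i=1}^nY_i+\rho,\qquad R_n=\rho-\sum_{i<n}R_i.
\end{equation}
Then $X_n=mY_n+R_n$ as well, and every subsum of $R_1,\ldots,R_n$ has absolute value at most $nm$. Set $y_i=Y_i/K$. Let $\F$ be the $\sigma$-algebra generated by $Y_1,\ldots,Y_{n-1}$ and $S$; note that $Y_n$ and $\rho$ are $\F$-measurable. The last weight is treated differently so that conditioning on $S$ leaves the other remainders independent.

\begin{lemma}\label{lem:regular}
There is an event $\G\in\F$ with $\Prob(\G)\to1$ on which the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
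\item For every $i$ we have $0\leq Y_i<K$ and $|y_i-X_i/M|\ll n/K$. Conditionally on $\F$, the variables $R_1,\ldots,R_{n-1}$ are independent and uniform on $[m]$.
\item Every $f\in C^1[0,1]$ satisfies $n^{-1}\sum_if(y_i)=\int_0^1f(x)\,dx+O(n^{-1/3}\max|f'|)$.
\item If $\|u\|\geq1/K$ and $t\in\R$, then $\sum_{i<n}\bigl(1-\cos2\pi(uY_i+t)\bigr)\geq n/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G_0$ be the event that $Y_i<K$ for all $i<n$. It fails with probability at most $nK/M$, and conditionally on $\G_0$ these $Y_i$ are independent and uniform on $\{0,\ldots,K-1\}$. Since $mY_n+\rho=X_n+\sum_{i<n}R_i$, we have $n\leq Y_n<K$ whenever $(n+1)m\leq X_n\leq(K-n)m$, and hence with high probability.

Fix values of $Y_1,\ldots,Y_{n-1},S$ for which $\G_0$ holds and $n\leq Y_n<K$. Every choice of $(R_i)_{i<n}\in[m]^{n-1}$ then gives weights in $[1,Km]\subseteq[1,M]$, including the last weight $mY_n+\rho-\sum_{i<n}R_i$. These are exactly the weight vectors compatible with the fixed values, and they are equally likely. Moreover, $|y_i-X_i/M|\leq K/M+|R_i|/M\ll n/K$. This proves (a).

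By the Dvoretzky--Kiefer--Wolfowitz inequality, with high probability the empirical distribution function of the $y_i$ is uniformly within $n^{-1/3}$ of that of the uniform law on $[0,1]$. Integration by parts gives (b).

If $\|u\|\geq1/K$ and $i<n$, summing a geometric series gives
\[
 \bigl|\E(\ee(uY_i)\mid\G_0)\bigr|\leq\frac1{2K\|u\|}\leq\frac12.
\]
By Hoeffding's inequality, $|\sum_{i<n}\ee(uY_i)|>2n/3$ has conditional probability $O(e^{-cn})$. Take a union bound over those $u\in(nK)^{-1}\Z\cap[0,1]$ for which $\|u\|\geq1/K$. The derivative of the sum with respect to $u$ has modulus at most $2\pi nK$. Thus, with high probability, the sum has modulus at most $2n/3+2\pi$ for every real $u$ with $\|u\|\geq1/K$. This implies (c).
\end{proof}

Fix $q\geq2$ and put $d=q-1$. Let $\Omega\subset\Z^d$ consist of the $d$ unit vectors, which represent the colours $1,\ldots,d$, and the zero vector, which represents the colour $q$. For a colouring $\omega\in\Omega^n$, put
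\[
 A(\omega)=\sum_i\omega_i,\qquad B(\omega)=\sum_iY_i\omega_i,\qquad T(\omega)=\sum_iX_i\omega_i.
\]
These vectors record the cardinalities, rounded sums and exact sums of the first $d$ colour classes. They satisfy $|T(\omega)-mB(\omega)|_\infty\leq nm$.

Fix $\delta>0$. A \emph{reference measure} is an $\F$-measurable product probability measure $Q=Q_1\otimes\cdots\otimes Q_n$ on $\Omega^n$ such that every $Q_i$ gives each colour mass at least $\delta$. For the rest of this section we condition on $\F$ and assume that $\G$ holds. All estimates are uniform in the conditioning and in the reference measure.

We shall use the following elementary bound. If a random variable $\xi$ takes each of two distinct values $z,z'$ with probability at least $\delta$, and $g$ is real-valued, then
\begin{equation}\label{eq:two-atoms}
 \bigl|\E\,\ee(g(\xi))\bigr|\leq\exp\Bigl(-\delta^2\bigl(1-\cos2\pi(g(z)-g(z'))\bigr)\Bigr).
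\end{equation}
Indeed, $1-|\E\,\ee(g(\xi))|^2=\E\bigl(1-\cos2\pi(g(\xi)-g(\xi'))\bigr)$ for an independent copy $\xi'$, and we may keep only the outcomes with $\{\xi,\xi'\}=\{z,z'\}$.

\begin{lemma}\label{lem:local}
Let $Q$ be a reference measure, and let the vector $(B/K,A)\in\R^{2d}$ have mean $V$ and covariance matrix $n\Sigma$ under $Q$. The eigenvalues of $\Sigma$ lie between two positive constants. If $\varphi_\Sigma$ is the centred Gaussian density with covariance $\Sigma$, then, uniformly in $a,k\in\Z^d$,
\[
 (nK)^d\,Q(A=a,\ B=k)=\varphi_\Sigma\Bigl(\frac{(k/K,a)-V}{\sqrt n}\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
For $w,t\in\R^d$, the variance of $(y_iw+t)\cdot\omega_i$ is comparable to $|y_iw+t|^2$. By Lemma~\ref{lem:regular}(b), the average of these quantities over $i$ is comparable to $|w|^2+|t|^2$. This proves the assertion about $\Sigma$.

Put $\phi(w,t)=\E_Q\,\ee(w\cdot B/K+t\cdot A)$. Fourier inversion gives
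\[
 K^dQ(A=a,\ B=k)=\int_{|w|_\infty\leq K/2}\int_{|t|_\infty\leq1/2}
 \phi(w,t)\,\ee(-w\cdot k/K-t\cdot a)\,dt\,dw.
\]
For each $j\leq d$, applying \eqref{eq:two-atoms} to the colours $j$ and $q$ gives
\[
 |\phi(w,t)|\leq\exp\Bigl(-\delta^2\sum_i\bigl(1-\cos2\pi(w_jy_i+t_j)\bigr)\Bigr).
\]
By Lemma~\ref{lem:regular}(c), the region $|w|_\infty\geq1$ contributes $O(K^de^{-cn})=o(n^{-d})$.

In the remaining region, the last sum over $i$ is $\gg n(w_j^2+t_j^2)$. When $|w_j|+|t_j|\leq1/2$, this follows from Lemma~\ref{lem:regular}(b) and the inequality $1-\cos2\pi x\geq8x^2$ for $|x|\leq1/2$. Otherwise the sum equals
\[
 n\int_0^1\bigl(1-\cos2\pi(w_jx+t_j)\bigr)\,dx+o(n).
\]
This integral vanishes only when $w_j=0$ and $t_j\in\Z$, so compactness bounds it away from zero. Hence $|\phi(w,t)|\leq\exp(-cn(|w|^2+|t|^2))$ when $|w|_\infty\leq1$.

Substitute $(w,t)=z/\sqrt n$, with Jacobian $n^{-d}$. The vectors $(y_i\omega_i,\omega_i)$ are independent and bounded, so Taylor expansion gives
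\[
 \phi(z/\sqrt n)\,\ee(-z\cdot V/\sqrt n)=\exp(-2\pi^2z\cdot\Sigma z)+o(1)
\]
uniformly for bounded $z$. The preceding Gaussian bound controls the tails, and Fourier inversion for $\varphi_\Sigma$ finishes the proof.
\end{proof}

We next consider several colourings at once. Fix $r\geq1$. An $r$-tuple $\bo=(\omega^1,\ldots,\omega^r)$ has \emph{columns} $\bo_i=(\omega^1_i,\ldots,\omega^r_i)\in\Omega^r\subset\Z^{rd}$. Its \emph{rank} is the dimension of the affine span of its columns. We write $A(\bo),B(\bo),T(\bo)\in\Z^{rd}$ for the tuples of the corresponding vectors. By \eqref{eq:split},
\begin{equation}\label{eq:remainder}
 R(\bo):=T(\bo)-mB(\bo)=\rho\,\bo_n+\sum_{i<n}R_i(\bo_i-\bo_n).
\end{equation}
If $\bo$ has rank $r_0$, choose $r_0$ indices $i<n$ whose vectors $\bo_i-\bo_n$ are linearly independent. Once the other remainders are fixed, at most one choice of the remainders at these indices gives a specified value of $T(\bo)$. Therefore
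\begin{equation}\label{eq:rank}
 \Prob(T(\bo)=\bt\mid\F)\leq m^{-r_0}\qquad(\bt\in\Z^{rd}).
\end{equation}

Call $\bo$ \emph{full} if every element of $\Omega^r$ occurs among $\bo_1,\ldots,\bo_{n-1}$. Writing $Q^r$ for the law of $r$ independent samples from $Q$, we have
\begin{equation}\label{eq:not-full}
 Q^r(\bo\text{ is not full})\leq q^r(1-\delta^r)^{n-1}\ll e^{-cn}.
\end{equation}
The next lemma shows that, after averaging over full tuples, the $r$ exact sums behave independently.

\begin{lemma}\label{lem:moments}
Let $Q$ be a reference measure, let $a,k\in\Z^d$, and let $\bt=(t^1,\ldots,t^r)\in\Z^{rd}$ satisfy $|t^l-mk|_\infty\leq nm$ for every $l$. Then
\begin{equation}\label{eq:moments}
 \sum_{\substack{\bo\ \mathrm{full}\\A(\bo)=(a,\ldots,a)}}
 Q^r(\bo)\,\Prob(T(\bo)=\bt\mid\F)
 =\frac{Q(A=a,\ B=k)^r+O(K^{-rd-1/2})}{m^{rd}}.
\end{equation}
\end{lemma}

\begin{proof}
The \emph{type} of $\bo$ consists of its last column together with the counts $N_z=|\{i<n:\bo_i=z\}|$ for $z\in\Omega^r$. There are $n^{O(1)}$ types, and we identify each with the set of tuples having that type. The type determines $A(\bo)$ and whether $\bo$ is full. By \eqref{eq:remainder} and Lemma~\ref{lem:regular}(a), it also determines the conditional law of $R(\bo)$.

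Let $\tau$ be a full type and let $\bo\in\tau$. The vectors $\bo_i-\bo_n$ generate $\Z^{rd}$, since $\Omega^r$ contains zero and all the unit vectors. Thus $R(\bo)$ is exactly uniform modulo $m$, and
\[
 \nu_\tau(\bk)=m^{rd}\,\Prob(R(\bo)=\bt-m\bk\mid\F)\qquad(\bk\in\Z^{rd})
\]
is a probability distribution. Put $\bk_0=(k,\ldots,k)$. Since $|R(\bo)|_\infty\leq nm$, the distribution $\nu_\tau$ is supported on $|\bk-\bk_0|_\infty\leq2n$. The left side of \eqref{eq:moments} is
\begin{equation}\label{eq:types}
 m^{-rd}\sum_\tau\sum_{\bk}\nu_\tau(\bk)\,Q^r(\bo\in\tau,\ B(\bo)=\bk),
\end{equation}
where $\tau$ runs over the full types with $A(\bo)=(a,\ldots,a)$.

We claim that the last probability varies little with $\bk$. Put $\phi_\tau(u)=\E_{Q^r}\bigl(\I_\tau\,\ee(u\cdot B(\bo))\bigr)$ for $u\in[-1/2,1/2]^{rd}$. Detect the counts $N_z$ by integrating over one phase $\psi(z)\in[0,1]$ for each $z\in\Omega^r$. Independence of the columns then gives
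\[
 |\phi_\tau(u)|\leq\sup_{\psi:\Omega^r\to\R}\ \prod_{i<n}
 \bigl|\E_{Q^r}\,\ee\bigl(\psi(\bo_i)+Y_i\,u\cdot\bo_i\bigr)\bigr|.
\]
Suppose that $|u_j|\geq1/K$ for some coordinate $j$. Apply \eqref{eq:two-atoms}, with $\delta^r$ in place of $\delta$, to the zero vector and the $j$-th unit vector. Lemma~\ref{lem:regular}(c) shows that the product is at most $e^{-cn}$, whatever the choice of $\psi$. On the cube $|u|_\infty<1/K$ we use $|\phi_\tau(u)|\leq1$. For $\bk$ in the support of $\nu_\tau$, Fourier inversion now gives
\begin{align*}
 &\bigl|Q^r(\bo\in\tau,\ B(\bo)=\bk)-Q^r(\bo\in\tau,\ B(\bo)=\bk_0)\bigr|\\
 &\qquad\ll\int_{|u|_\infty<1/K}|u\cdot(\bk-\bk_0)|\,du+e^{-cn}\ll nK^{-rd-1}.
\end{align*}

We may therefore replace $\bk$ by $\bk_0$ in the last factor of \eqref{eq:types}. The double sum changes by at most $n^{O(1)}K^{-rd-1}\ll K^{-rd-1/2}$. As each $\nu_\tau$ has total mass one, it becomes the $Q^r$-probability that $\bo$ is full, $A(\bo)=(a,\ldots,a)$ and $B(\bo)=\bk_0$. By \eqref{eq:not-full}, this is $Q(A=a,\ B=k)^r+O(e^{-cn})$.
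\end{proof}

\section{Entropy thresholds for several parts}\label{sec:parts}

Fix $q\geq2$ and a probability vector $p=(p_1,\ldots,p_q)$ with positive entries. Prescribe cardinalities $n_1,\ldots,n_q$ with sum $n$ and with $n_j/n\to p_j$. In this section, a \emph{partition} is a colouring that uses the colour $j$ exactly $n_j$ times for each $j$. Its discrepancy is the difference between the largest and the smallest of the $q$ sums of weights. Perfect partitions, $Z$ and $\Dopt$ are defined as before.

\begin{definition}
A \emph{profile} is a measurable map $\mu=(\mu_1,\ldots,\mu_q)$ from $[0,1]$ to the set of probability vectors. Let $\M(p)$ be the set of profiles satisfying
\begin{equation}\label{eq:profile}
 \int_0^1\mu_j(x)\,dx=p_j,\qquad\int_0^1x\mu_j(x)\,dx=\frac1{2q}\qquad(1\leq j\leq q).
\end{equation}
A \emph{grouping} $\PP$ is a set partition of $[q]$ into at least two blocks. With $\mu_C=\sum_{j\in C}\mu_j$, put
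\[
 H_\mu(\PP)=-\int_0^1\sum_{C\in\PP}\mu_C(x)\log_2\mu_C(x)\,dx,\qquad
 h(\mu)=\min_{\PP}\frac{H_\mu(\PP)}{|\PP|-1}.
\]
We abbreviate $H_\mu(\PP)$ to $H_\mu$ when all the blocks are singletons.
\end{definition}

One should think of $\mu_j(x)$ as the proportion of the weights near $xM$ that receive the colour $j$. Define
\[
 \gamma(p)=\sup_{\mu\in\M(p)}h(\mu),\qquad
 \mathcal E(p,\kappa_0)=\sup\bigl\{H_\mu-d\kappa_0:\mu\in\M(p),\ h(\mu)\geq\kappa_0\bigr\},
\]
where $\gamma(p)=0$ if $\M(p)$ is empty, and the second quantity is used only for $0<\kappa_0<\gamma(p)$.

\begin{theorem}\label{thm:parts}
Suppose that $\kappa\to\kappa_0\in(0,\infty)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\kappa_0<\gamma(p)$, then a perfect partition exists with high probability, and $n^{-1}\log_2Z\to\mathcal E(p,\kappa_0)$ in probability.
\item If $\kappa_0>\gamma(p)$, then with high probability there is no perfect partition, and $n^{-1}\log_2\Dopt\to\kappa_0-\gamma(p)$ in probability.
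\end{enumerate}
\end{theorem}

The upper bounds in this theorem lead to profiles that satisfy \eqref{eq:profile} only approximately. The lower bound for $Z$ needs positive profiles that satisfy the entropy inequalities strictly. The following lemma connects both kinds to the definitions above.

\begin{lemma}\label{lem:profiles}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If profiles $\mu^{(n)}$ satisfy \eqref{eq:profile} up to errors $o(1)$, then there are $\mu\in\M(p)$ and a subsequence along which $\limsup H_{\mu^{(n)}}(\PP)\leq H_\mu(\PP)$ for every grouping $\PP$.
\item Let $0<\kappa_0<\gamma(p)$ and $\eps>0$. There is $\delta>0$ such that, for all large $n$, some profile $\mu^{(n)}\in\M(n_1/n,\ldots,n_q/n)$ satisfies
\[
 \mu_j^{(n)}\geq\delta\quad(1\leq j\leq q),\qquad h(\mu^{(n)})\geq\kappa_0+\delta,\qquad
 H_{\mu^{(n)}}-d\kappa_0\geq\mathcal E(p,\kappa_0)-\eps.
\]
\end{enumerate}
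\end{lemma}

\begin{proof}
The profiles form a closed, bounded, convex subset of $L^2([0,1];\R^q)$, which is weakly sequentially compact. The integrals in \eqref{eq:profile} are weakly continuous. Each $H_\mu(\PP)$ is concave and norm-continuous in $\mu$, and so is weakly upper semicontinuous. This proves (a).

For (b), choose a profile within $\eps/3$ of the supremum defining $\mathcal E(p,\kappa_0)$. Mix it with a small positive proportion of a profile in $\M(p)$ at which $h>\kappa_0$; compare \cite{HZ,MS}. Since $h(\mu)$ and $H_\mu$ are concave, we obtain $\mu\in\M(p)$ with
\[
 h(\mu)>\kappa_0,\qquad H_\mu-d\kappa_0>\mathcal E(p,\kappa_0)-\eps/2.
\]

Join two colours $j,l$ if $\mu_j\mu_l>0$ on a set of positive measure. The resulting graph is connected. Otherwise a component $C$ would have $\mu_C\in\{0,1\}$ almost everywhere, which would force $h(\mu)=0$. For each edge $jl$, choose a set $E$ of positive measure on which $\mu_j$ and $\mu_l$ are bounded away from zero. For small $\alpha,\beta$, we may add $(\alpha x+\beta)\I_E$ to $\mu_j$ and subtract it from $\mu_l$. The Gram matrix of the functions $1,x$ on $E$ is invertible, so this transfers any sufficiently small pair of moments from the colour $l$ to the colour $j$.

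Write $\mathbf m(\mu)=(\int\mu_j,\int x\mu_j)_{j\leq q}\in(\R^2)^q$. By connectivity, for every sufficiently small $z\in(\R^2)^q$ with $\sum_jz_j=0$ there is a profile with moment vector $\mathbf m(\mu)+z$ that is uniformly within $O(|z|)$ of $\mu$. Let $\upsilon$ be the constant profile $(1/q,\ldots,1/q)$, and put $\mathbf m_n=(n_j/n,1/(2q))_{j\leq q}$. For small fixed $\theta>0$ and large $n$, we obtain a profile $\mu'$, uniformly within $O(\theta)$ of $\mu$, such that
\[
 \mathbf m(\mu')=\frac{\mathbf m_n-\theta\,\mathbf m(\upsilon)}{1-\theta}.
\]
Then $\mu^{(n)}=(1-\theta)\mu'+\theta\upsilon$ has moment vector $\mathbf m_n$, and its entries are at least $\theta/q$. Entropy is uniformly continuous on the simplex, so the other two inequalities hold when $\theta$, and then $\delta$, are chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
We begin with the lower bound for $Z$ in (a). Fix $\eps>0$, and take $\delta$ and $\mu=\mu^{(n)}$ from Lemma~\ref{lem:profiles}(b). On $\G$, let $Q_i$ be the average of $\mu$ over $[y_i,y_i+1/K]$. This defines a reference measure $Q$. As a function of $S$, choose integers $t_1,\ldots,t_q\in\{\lfloor S/q\rfloor,\lceil S/q\rceil\}$ with sum $S$. Put
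\[
 a=(n_1,\ldots,n_d),\qquad t=(t_1,\ldots,t_d),\qquad k=(\lfloor t_1/m\rfloor,\ldots,\lfloor t_d/m\rfloor).
\]
Every colouring with $A(\omega)=a$ and $T(\omega)=t$ is a perfect partition.

Recall that $Y_1,\ldots,Y_{n-1}$ are independent and uniform conditionally on $\G_0$. The moment conditions on $\mu$, equation \eqref{eq:split} and Chebyshev's inequality show that $\E_QA=a+O_p(\sqrt n)$, and that every coordinate of $\E_QB/K$ and of $k/K$ is $n/(2q)+O_p(\sqrt n)$. Lemma~\ref{lem:local} therefore gives, with high probability,
\begin{equation}\label{eq:P0}
 P_0:=Q(A=a,\ B=k)\geq n^{-d-1}K^{-d}.
\end{equation}

A colouring $\omega$ and a grouping $\PP$ induce a map $[n]\to\PP$. Let $[\omega]_\PP$ be the set of colourings that induce the same map as $\omega$. Under $Q$, the quantity $-\log_2Q([\omega]_\PP)$ is a sum of $n$ independent bounded variables. By concavity of entropy and Chebyshev's inequality for the $Y_i$, with high probability its $Q$-mean is at least $nH_\mu(\PP)-n^{2/3}$ for every $\PP$. Condition on $\F$, assuming this event, $\G$ and \eqref{eq:P0}. Put $\eps'=\min(\eps,\delta/2)$, and call $\omega$ \emph{typical} if
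\begin{equation}\label{eq:typical}
 Q([\omega]_\PP)\leq2^{-n(H_\mu(\PP)-\eps')}\quad\text{for every grouping }\PP.
\end{equation}
By Hoeffding's inequality, the atypical colourings have $Q$-mass $O(e^{-cn})$.

We apply the second moment method to a weighted count, in the spirit of \cite{AP}. Let $N$ be the sum of $Q(\omega)$ over the typical colourings with $A(\omega)=a$ and $T(\omega)=t$. A single colouring with $A(\omega)=a$ is full and has rank $d$, because every $n_j\geq2$. Lemma~\ref{lem:moments}, together with \eqref{eq:rank} for the atypical colourings, gives
\[
 \E(N\mid\F)=m^{-d}\bigl(P_0+O(K^{-d-1/2})\bigr)=(1+o(1))P_0m^{-d}.
\]
In the same way, the full pairs contribute at most $(1+o(1))P_0^2m^{-2d}$ to $\E(N^2\mid\F)$.

Now let $(\omega^1,\omega^2)$ be a pair of typical partitions that is not full. Regard its columns as the edges of a bipartite graph on two copies of $[q]$. There are boundedly many such graphs, and we treat each separately. The graph has no isolated vertex. If it has $g$ components, the incidence vectors of its edges span a space of dimension $2q-g$. They lie in an affine hyperplane that misses the origin, so the pair has rank $2q-g-1=2d-(g-1)$.

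For $g=1$, the contribution is $O(e^{-cn}m^{-2d})$ by \eqref{eq:rank} and \eqref{eq:not-full}. For $g\geq2$, the components define a grouping $\PP$ of the second copy of $[q]$ into $g$ blocks, and $\omega^1$ determines the class $[\omega^2]_\PP$. If this class contains a typical colouring, then \eqref{eq:typical} and $h(\mu)\geq\kappa_0+\delta$ bound its mass by $2^{-n(g-1)(\kappa_0+\delta/2)}$. By \eqref{eq:rank}, the contribution is at most
\[
 m^{-2d}\bigl(m\,2^{-n(\kappa_0+\delta/2)}\bigr)^{g-1}\ll e^{-cn}m^{-2d}.
\]
In view of \eqref{eq:P0}, we conclude that $\E(N^2\mid\F)\leq(1+o(1))\E(N\mid\F)^2$. Hence $N\geq P_0m^{-d}/2$ with high probability. In particular, a perfect partition exists. Applying \eqref{eq:typical} to the grouping into singletons also gives
\[
 Z\geq2^{n(H_\mu-\eps)}N\geq2^{n(\mathcal E(p,\kappa_0)-2\eps-o(1))}.
\]

We turn to the upper bound for $Z$ and the lower bound for $\Dopt$, which use a coarser conditioning. Divide $(0,1]$ into $J=\lceil n^{1/4}\rceil$ equal intervals, called cells, and condition on the cell containing each $X_i/M$. The weights remain independent, and each is uniform on at least $M/(2J)$ integers. With high probability every cell contains $(1+O(n^{-1/8}))n/J$ of the weights, and we assume this. The \emph{empirical profile} of a partition is the step function that records the proportion of each colour in each cell. There are at most $(n+1)^{qJ}=2^{o(n)}$ empirical profiles. The empirical profile of a partition with discrepancy at most $M$ satisfies \eqref{eq:profile} up to a uniform error $o(1)$.

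Fix an empirical profile $\mu$, a grouping $\PP$ and a number $\Delta\in[1,M]$. By the entropy bound for multinomial coefficients, the partitions with profile $\mu$ induce at most $2^{nH_\mu(\PP)+o(n)}$ maps $[n]\to\PP$. These maps are surjective. Fix one of them, let $S_C$ be the total weight that it sends to the block $C$, and fix a block $C_0$. If the map is induced by a partition with discrepancy at most $\Delta$, then
\[
 \Bigl|\frac{S_C}{|C|}-\frac{S_{C_0}}{|C_0|}\Bigr|\leq\Delta\qquad(C\in\PP).
\]
Expose all the weights except one from each block $C\neq C_0$. Each remaining weight must then lie in a given interval of length at most $2q\Delta$. Consequently, the expected number of maps $[n]\to\PP$ induced by partitions with profile $\mu$ and discrepancy at most $\Delta$ is at most
\begin{equation}\label{eq:first-moment}
 2^{nH_\mu(\PP)+o(n)}(\Delta/M)^{|\PP|-1}.
\end{equation}

Take $\Delta=2^{\lambda n}$ with $0\leq\lambda<\kappa_0$ fixed, and fix $\eps>0$. For each empirical profile with $h(\mu)<\kappa_0-\lambda-\eps$, apply \eqref{eq:first-moment} to a grouping that attains $h(\mu)$. A union bound shows that, with high probability, every partition with discrepancy at most $2^{\lambda n}$ has an empirical profile satisfying
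\begin{equation}\label{eq:necessary}
 h(\mu)\geq\kappa_0-\lambda-\eps.
\end{equation}
If $\kappa_0-\lambda-\eps>\gamma(p)$, Lemma~\ref{lem:profiles}(a) rules out such profiles for large $n$. This proves the absence of perfect partitions and the lower bound for $\Dopt$ in (b).

In (a), take $\lambda=0$, and apply \eqref{eq:first-moment} to the grouping into singletons for the profiles satisfying \eqref{eq:necessary}. Markov's inequality gives $n^{-1}\log_2Z\leq\sup H_\mu-d\kappa_0+\eps$ with high probability. Here the supremum is over the profiles that satisfy $h(\mu)\geq\kappa_0-\eps$ and satisfy \eqref{eq:profile} up to the error $o(1)$ above. Let $n\to\infty$ and then $\eps\to0$. By Lemma~\ref{lem:profiles}(a), the upper limit of this bound is at most $\mathcal E(p,\kappa_0)$. This finishes (a).

It remains to bound $\Dopt$ from above in (b). If $\gamma(p)=0$, the trivial bound $\Dopt\leq nM$ suffices. Otherwise fix $0<\kappa'<\gamma(p)$, and put $M'=\lceil2^{\kappa'n}\rceil$ and $m'=\lfloor M/M'\rfloor$. With probability at least $1-nM'/M$, every $X_i$ is at most $m'M'$. Conditionally on this event, the integers $\lceil X_i/m'\rceil$ are independent and uniform on $[M']$, so by (a) they have a perfect partition with high probability. For the original weights, that partition has discrepancy at most $(n+1)m'=2^{(\kappa_0-\kappa'+o(1))n}$. Letting $\kappa'\uparrow\gamma(p)$ completes the proof.
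\end{proof}

\section{From exact sums to optimal partitions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first locate the minimum in \eqref{eq:Lambda} and prove \eqref{eq:clt}. We then compute all the conditional factorial moments of the number of partitions with prescribed discrepancies.

The function $f(x)=(b/b_c)\operatorname{sgn}(2^{-1/2}-x)$ satisfies $\int_0^1f=b$ and $\int_0^1xf=0$. Thus $b\beta=\int_0^1f(x)(\alpha x+\beta)\,dx$. Since $\log(2\cosh z)>|z|$, it follows that
\[
 L_b(\alpha,\beta)>\Bigl(1-\frac b{b_c}\Bigr)\int_0^1|\alpha x+\beta|\,dx.
\]
Hence $L_b$ is positive and tends to infinity with $|(\alpha,\beta)|$. Its Hessian is positive definite everywhere, so the minimizer $(\zeta,\eta)$ is unique and depends continuously on $b$. We have $\zeta\neq0$, because otherwise the two critical point equations would give $\eta=0$ and then $b=0$. Therefore $\kappa_c(b)$, $v$ and the eigenvalues of $\Gamma$ lie between positive constants for the values of $b$ under consideration.

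Define the convex functions
\[
 F(\alpha,\beta)=\beta s+\sum_i\log\bigl(2\cosh(\alpha X_i/M+\beta)\bigr),\qquad
 F^*(\alpha,\beta)=\beta s+\sum_i\log\bigl(2\cosh(\alpha y_i+\beta)\bigr).
\]
Assume $\G$, and work in the unit disc centred at $(\zeta,\eta)$. By Lemma~\ref{lem:regular}, the function $F-F^*$ and its derivatives of order at most two are $O(n^2/K)$ there, and both $F$ and $F^*$ have Hessian $n(\nabla^2L_b+o(1))$. The vector $\nabla F(\zeta,\eta)$ is a sum of $n$ independent bounded vectors, each with mean $\nabla L_b(\zeta,\eta)+O(1/M)=O(1/M)$. It is therefore $O_p(\sqrt n)$. By strong convexity, with high probability both functions attain their global minima in the disc, at distance $O_p(n^{-1/2})$ from its centre, and
\begin{equation}\label{eq:minima}
 \min F=F(\zeta,\eta)+O_p(1),\qquad\min F^*=\min F+O(n^2/K).
\end{equation}
It follows that $\log_2\Lambda=F(\zeta,\eta)/\log2-\kappa n+O_p(\log n)$. The first term on the right is a sum of independent bounded variables, with mean $\kappa_c(b)n+o(1)$ and variance $v^2n+o(1)$. The central limit theorem gives \eqref{eq:clt}.

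Shrink $\G$, keeping $\G\in\F$ and $\Prob(\G)\to1$, so that on $\G$ the function $F^*$ has a minimizer $(\alpha^*,\beta^*)$ within $n^{-1/3}$ of $(\zeta,\eta)$. We apply Section~\ref{sec:rounded} with $q=2$, so that $\Omega=\{0,1\}$, and identify $\sigma$ with $\omega$ by $\sigma_i=2\omega_i-1$. The bias is $s$ exactly when $A(\omega)=a:=(n+s)/2$, and $D(\sigma)=|2T(\omega)-S|$. On $\G$, define a reference measure and two numbers by
\[
 Q(\omega)=\prod_{i=1}^n\frac{e^{-\sigma_i(\alpha^*y_i+\beta^*)}}{2\cosh(\alpha^*y_i+\beta^*)},\qquad
 W=e^{\min F^*},\qquad k=\Bigl\lfloor\frac12\sum_iY_i\Bigr\rfloor.
\]
The equation $\nabla F^*(\alpha^*,\beta^*)=0$ says that $\E_QA=a$ and $\E_QB=\frac12\sum_iY_i$. The covariance matrix of $(B/K,A)$ is $\frac14\nabla^2F^*(\alpha^*,\beta^*)=n(\Gamma/4+o(1))$. Lemma~\ref{lem:local} gives
\[
 P_0:=Q(A=a,\ B=k)=\frac{2+o(1)}{\pi nK\sqrt{\det\Gamma}}.
\]
Put $\Lambda^*=WP_0/m$. This variable is $\F$-measurable. Since $Km\sim M$, equation \eqref{eq:minima} shows that $\Lambda^*/\Lambda\to1$ in probability.

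Condition on $\F$ and assume $\G$. Let $I$ be any set of integers in $[S/2-m,S/2+m]$, and let $Z_I$ count the colourings with $A(\omega)=a$ and $T(\omega)\in I$. Put $\lambda=\Lambda^*|I|$. We claim that, for each fixed $r\geq1$,
\begin{equation}\label{eq:factorial}
 \E\bigl(Z_I(Z_I-1)\cdots(Z_I-r+1)\mid\F\bigr)=\lambda^r+o(\lambda+\lambda^r),
\end{equation}
uniformly in $I$ and in the conditioning.

By \eqref{eq:split} we have $|S/2-mk|\leq m$. Hence only the colourings in
\[
 \mathcal C=\{\omega:A(\omega)=a,\ |B(\omega)-k|\leq n+2\}
\]
can be counted by $Z_I$. Each of these has $\sum_i\sigma_i=s$ and $\sum_i\sigma_iy_i=O(n/K)$, so
\begin{equation}\label{eq:flat}
 Q(\omega)=(1+o(1))W^{-1}\qquad(\omega\in\mathcal C).
\end{equation}
The left side of \eqref{eq:factorial} is the sum of $\Prob(T(\bo)\in I^r\mid\F)$ over the $r$-tuples of distinct elements of $\mathcal C$. The members of a full tuple are automatically distinct. Use \eqref{eq:flat}, and sum \eqref{eq:moments} over $\bt\in I^r$. Since $K^{-r-1/2}=o(P_0^r)$, the full tuples contribute
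\[
 (1+o(1))W^r|I|^rP_0^rm^{-r}=(1+o(1))\lambda^r.
\]

Consider now a tuple of distinct elements of $\mathcal C$ that is not full. As in the moment calculations of \cite{BCP}, we classify such tuples by their linear dependences. Let $\one=(1,\ldots,1)\in\R^n$. After reordering, we may suppose that $\one,\omega^1,\ldots,\omega^{r_0}$ form a basis of the span of $\one,\omega^1,\ldots,\omega^r$. Here $1\leq r_0\leq r$, and the subtuple $(\omega^1,\ldots,\omega^{r_0})$ has rank $r_0$.

This subtuple is not full. For $r_0=r$, that is our assumption. Suppose that $r_0<r$ and that the subtuple is full. Then $\omega_i^{r_0+1}=\ell(\omega_i^1,\ldots,\omega_i^{r_0})$ for all $i$, where $\ell$ is an affine function mapping all of $\{0,1\}^{r_0}$ into $\{0,1\}$. The linear coefficients of $\ell$ are integers whose absolute values sum to at most one. Thus $\omega^{r_0+1}$ is $\zero$, $\one$, $\omega^l$ or $\one-\omega^l$ for some $l\leq r_0$. None of these is possible, because the colourings are distinct and each has exactly $a$ ones, where $n/2<a<n$.

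By \eqref{eq:not-full} and \eqref{eq:flat}, there are $O(W^{r_0}e^{-cn})$ choices for the subtuple. Each of the other colourings is a Boolean function of the columns of the subtuple, so it has $O(1)$ choices. By \eqref{eq:rank}, the first $r_0$ sums all lie in $I$ with conditional probability at most $(|I|/m)^{r_0}$. Since $W|I|/m=\lambda/P_0\ll nK\lambda$ and $K=e^{o(n)}$, the tuples that are not full contribute
\[
 \ll e^{-cn}\sum_{r_0=1}^r(nK\lambda)^{r_0}=o(\lambda+\lambda^r).
\]
This proves \eqref{eq:factorial}.

Take $I=\{t\in\Z:|2t-S|\leq1\}$, so that $|I|=\chi$ and $Z_I=Z$. If $\Lambda^*<1/n$, the case $r=1$ of \eqref{eq:factorial} shows that $Z=0$ with conditional probability $1-o(1)$. If $\Lambda^*>n$, the cases $r=1,2$ show that $Z/(\chi\Lambda^*)$ has conditional mean $1+o(1)$ and conditional variance $o(1)$. Under the hypothesis of (b), the inequality $\Lambda^*>n$ holds with high probability by \eqref{eq:clt}, and (b) follows.

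The distribution functions in \eqref{eq:clt} converge uniformly, because $\Phi$ is continuous. Hence $\Prob(1/n\leq\Lambda^*\leq n)\to0$ for every sequence of parameters, and
\[
 \Prob(Z\geq1)=\Prob(\Lambda>1)+o(1)=\Phi\bigl((\kappa_c(b)-\kappa)\sqrt n/v\bigr)+o(1).
\]
This is (a).

Finally, assume the hypothesis of (c). By \eqref{eq:clt}, we have $\Lambda^*\to0$ and $m\Lambda^*\to\infty$ in probability; the second assertion uses the positive lower bound for $\kappa_c(b)$. Let $E\subset[0,\infty)$ be a fixed finite union of bounded intervals, of total length $|E|$, and take
\[
 I=\{t\in\Z:\Lambda^*|2t-S|\in E\}.
\]
With high probability this set lies in $[S/2-m,S/2+m]$, and $\lambda=|E|+O(\Lambda^*)$. By \eqref{eq:factorial} and the method of moments, the conditional law of $Z_I$ converges in probability to the Poisson law with mean $|E|$. The unconditional law therefore has the same limit.

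The variable $Z_I$ is the number of points $\Lambda^*D(\sigma)$ in $E$, counted with multiplicity. For convergence to a Poisson process of rate one, it suffices that the count in each finite union of bounded intervals converges to the corresponding Poisson law \cite[Chapter~4]{Kal}. This proves the convergence in (c) with $\Lambda^*$ in place of $\Lambda$, and hence also with $\Lambda$. The two smallest points converge jointly to the first two points of the limiting process, which are almost surely positive and distinct. Thus the optimal partition is unique with high probability, and $\log_2\Dopt=-\log_2\Lambda+O_p(1)$. The stated estimate for $\Dopt$ now follows from \eqref{eq:clt}.
\end{proof}

\section{Concluding Remark}

For two parts there is only one grouping, and Theorems~\ref{thm:main} and~\ref{thm:parts} together identify $\kappa_c(b)$ with the largest entropy of a profile in $\M((1+b)/2,(1-b)/2)$. For more parts, the threshold can be strictly smaller than the largest entropy divided by the number $q-1$ of equations.

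To see this, let $q=3$, put $t_0=3^{-1/2}$, and take $p=(t,(1-t)/2,(1-t)/2)$ with $1/3\leq t\leq t_0$. At $t=t_0$, the conditions \eqref{eq:profile} force $\mu_1=\I_{[0,t_0]}$ almost everywhere, so the grouping $\{\{1\},\{2,3\}\}$ has entropy zero. By Lemma~\ref{lem:profiles}(a), $\gamma(p)\to0$ as $t\uparrow t_0$. On the other hand, the profile with $\mu_1=\I_{[0,t_0]}$ and $\mu_2=\mu_3$ has entropy $1-t_0$. Mixing it with the constant profile $(1/3,1/3,1/3)$ shows that $\sup_{\M(p)}H_\mu\geq1-t_0$ throughout the range of $t$. Near $t_0$, therefore, the proper groupings lower the threshold: there are too few ways of giving the first part its required sum.

Our arguments establish existence only. The question in \cite[Section~9.1]{BCMP} of whether a perfect partition can be found in polynomial time below the threshold is not addressed here, and neither is the scaling as $b$ approaches $b_c$.

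\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{AP}
D.~Achlioptas and Y.~Peres, \emph{The threshold for random $k$-SAT is $2^k\log2-O(k)$}, J. Amer. Math. Soc. \textbf{17} (2004), 947--973.

\bibitem{BME}
H.~Bauke, S.~Mertens and A.~Engel, \emph{Phase transition in multiprocessor scheduling}, Phys. Rev. Lett. \textbf{90} (2003), 158701.

\bibitem{BCMP}
C.~Borgs, J.~T. Chayes, S.~Mertens and B.~Pittel, \emph{Phase diagram for the constrained integer partitioning problem}, Random Structures Algorithms \textbf{24} (2004), 315--380. Numbering refers to arXiv:cond-mat/0302536.

\bibitem{BCP}
C.~Borgs, J.~T. Chayes and B.~Pittel, \emph{Phase transition and finite-size scaling for the integer partitioning problem}, Random Structures Algorithms \textbf{19} (2001), 247--288.

\bibitem{BK}
A.~Bovier and I.~Kurkova, \emph{Poisson convergence in the restricted $k$-partitioning problem}, Random Structures Algorithms \textbf{30} (2007), 505--531.

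\bibitem{FF}
F.~F. Ferreira and J.~F. Fontanari, \emph{Probabilistic analysis of the number partitioning problem}, J. Phys. A \textbf{31} (1998), 3417--3428.

\bibitem{FGK}
K.~Ford, B.~Green and D.~Koukoulopoulos, \emph{Equal sums in random sets and the concentration of divisors}, Invent. Math. \textbf{232} (2023), 1027--1160.

\bibitem{HZ}
J.~Hou and H.~Zhao, \emph{Equal subset sums and close divisors}, arXiv:2609.26014 (2026).

\bibitem{Kal}
O.~Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, Cham, 2017.

\bibitem{KKLO}
N.~Karmarkar, R.~M. Karp, G.~S. Lueker and A.~M. Odlyzko, \emph{Probabilistic analysis of optimum partitioning}, J. Appl. Probab. \textbf{23} (1986), 626--645.

\bibitem{MS}
Y.~Mao and Y.~Song, \emph{Close divisors of typical integers: the Ford--Green--Koukoulopoulos conjecture}, arXiv:2609.22296 (2026).

\bibitem{Mer}
S.~Mertens, \emph{Phase transition in the number partitioning problem}, Phys. Rev. Lett. \textbf{81} (1998), 4281--4284.

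\bibitem{MRRSW}
J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters, \emph{LDPC codes achieve list decoding capacity}, Proc. 61st IEEE Symposium on Foundations of Computer Science (2020), 458--469.

\bibitem{Pit}
B.~Pittel, \emph{Perfect partitions of a random set of integers}, arXiv:2210.00656 (2022).

\bibitem{STN}
T.~Sasamoto, T.~Toyoizumi and H.~Nishimori, \emph{Statistical mechanics of an NP-complete problem: subset sum}, J. Phys. A \textbf{34} (2001), 9555--9567.

\end{thebibliography}

\end{document}
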